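# Optimal regularity for near-field parallel refractors and reflectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez and Tournier proved local $C^{1,\alpha}$ estimates for near-field parallel refractors and reflectors under a strict curvature condition on the target. We find the optimal exponent under their hypotheses; it is more than twice theirs. For targets that are Lipschitz graphs we replace the strict condition by the weak one, and show that the weak condition is also necessary. For source densities in $L^p$ with $1\le p<(n+1)/2$, we show that the non-differentiability set is $\mathcal H^{n+1-2p}$-null, and that this dimension is attained. The exponent and the dimension bound extend to optimal transport and to generated Jacobian equations.

## 1. Setting and results

### 1.1 The problem

Let $n\ge2$, $0<\kappa\le1$ and $\varepsilon=\pm1$. Write $X=(x,x_{n+1})\in\mathbb R^{n+1}$. Let $\Omega\subset\mathbb R^n$ be bounded and open, let $\mathcal C=\overline\Omega\times[0,M]$, and let the target $\Sigma\subset\mathbb R^{n+1}$ be compact. Put
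$$b(X,Y)=\varepsilon\big(|X-Y|+\kappa(x_{n+1}-y_{n+1})\big),\qquad H(X,Y)=y_{n+1}-x_{n+1}-\kappa|X-Y|.$$
As in [GT], we assume that $H$ has a fixed strict sign on $\mathcal C\times\Sigma$. Set
$$v=\frac{x-y}{H},\qquad a=\frac{\varepsilon}{2|H|},\qquad \tau=-\varepsilon\operatorname{sgn}H .$$
Then $\tau\,\partial_{x_{n+1}}b=|H|/|X-Y|>0$. Near $Z$, the level set of $b(\cdot,Y)$ through $Z$ is the graph of a function $\phi_{Z,Y}$ with $D\phi_{Z,Y}(z)=v(Z,Y)$. This level set is an ellipsoid ($\kappa<1$) or a paraboloid ($\kappa=1$) with focus $Y$.

For a continuous $u:\overline\Omega\to[0,M]$ with graph $\Gamma_u$, define
$$F_u(x)=\{Y\in\Sigma:\ b((x,u(x)),Y)=\min_{\Gamma_u}b(\cdot,Y)\},\qquad F_u^{-1}(E)=\{x:F_u(x)\cap E\ne\emptyset\}.$$
We call $u$ *admissible* if $F_u(x)\neq\emptyset$ for all $x$. For $\varepsilon=1$ these are the parallel refractors ($\kappa<1$, $H>0$) and parallel reflectors ($\kappa=1$) of [GT]. The choice $\varepsilon=-1$ gives the variants supported from the other side.

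Let $\mu$ and $\sigma$ be finite measures on $\overline\Omega$ and $\Sigma$. An admissible $u$ is a *solution* if at least one of the following holds:

- **(A)** $\sigma(F_u(K))\le\mu(K)$ for all compact $K\subset\overline\Omega$;
- **(B)** $\sigma(E)=\mu(F_u^{-1}(E))$ for all compact $E\subset\Sigma$.

The conditions on the target refer to a point $Z\in\mathcal C$. The first is visibility [GT, Lemma 2.1]:

- **(V)** $|Y-Y'|\le C|v(Z,Y)-v(Z,Y')|$ for $Y,Y'\in\Sigma$.

Under (V), $a(Z,\cdot)$ is a function $a_Z$ of $v\in V_Z:=v(Z,\Sigma)$. Given $Y_0,Y_1\in\Sigma$, write $d=|Y_0-Y_1|$, $v_i=v(Z,Y_i)$ and $v_\lambda=(1-\lambda)v_0+\lambda v_1$. If $v_\lambda\in V_Z$, define $Y_\lambda\in\Sigma$ by $v(Z,Y_\lambda)=v_\lambda$, and put
$$\gamma_\lambda=a_Z(v_\lambda)-(1-\lambda)a_Z(v_0)-\lambda a_Z(v_1).$$
Let $\mathcal N_\rho$ be the closed $\rho$-neighbourhood in $\Sigma$ of $\{Y_\lambda:\frac14\le\lambda\le\frac34\}$. The remaining conditions are:

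- **(W)** $V_Z$ is convex and $a_Z$ is concave.
- **(S)** $V_Z$ is convex and $\gamma_\lambda\ge cd^2$ for all $Y_0,Y_1$ and $\frac14\le\lambda\le\frac34$.
- **(T)** $\sigma(\mathcal N_\rho)\ge c\,d\rho^{n-1}$ for all $Y_0,Y_1$ and $0<\rho\le\rho_0$.

A condition holds *on a set* if it holds at each of its points with the same constants.

Condition (W) is the derivative-free form of the weak Ma–Trudinger–Wang (MTW) condition of [GT, §4], together with convexity of the target. Condition (S) follows from regularity of the target in the sense of [GT, Definition 3.1]; see §2. Condition (T) is [GT, (6.1)]. It follows from (V) and convexity of $V_Z$ when $\sigma\ge c\mathcal H^n|_\Sigma$ and $\mathcal H^n(\Sigma)>0$.

### 1.2 Previous results

The main theorem of [GT] (Theorems 6.1 and 6.2, and their reflector analogues) assumes visibility, regularity of the target and (T) near a point of $\Gamma_u$. It also assumes
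$$\sigma(F_u(B_r))\le C_0r^s\quad\text{for all balls }B_r\subset\Omega,\qquad n-1<s\le n. \tag{1}$$
The conclusion is that $u$ is locally $C^{1,\alpha}$, with
$$\alpha=\frac{s-n+1}{3n-1+s}. \tag{2}$$
This is Loeper's exponent for optimal transport [Lo], which Jeong [J] extended to generated Jacobian equations. The refractor problem with $\kappa>1$ is treated in [AGT].

For densities in $L^p$ with $p>(n+1)/2$, Liu [Li] found the optimal exponent in optimal transport:
$$\alpha_p=\frac{2p-n-1}{(4n-2)p-n+1},\qquad \alpha_\infty=\frac1{2n-1}. \tag{3}$$
Rankin [R] extended (3) to generated Jacobian equations. These results assume a $C^4$ cost or generating function and the strict MTW condition of [MTW]. Rankin also treats (1), by enclosing a section in a single ball; this leads again to (2).

Under the weak MTW condition, Guillen and Kitagawa [GK] obtain a non-explicit exponent for densities bounded above and below. Karakhanyan [K] proves $C^2$ regularity of parallel refractors for smooth targets and smooth positive densities under the strict condition.

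### 1.3 New results

**Theorem 1.** *Assume (V), (S) and (T) on a set $U\subset\mathcal C$. Let $u$ be a solution, and let $G=\{x\in\overline\Omega:(x,u(x))\in U\}$.*

*(a) If $\mu(B_r)\le C_0r^s$ for all balls, where $n-1<s\le n$, then $F_u$ is single-valued and Hölder continuous on $G$ with exponent*
$$\alpha(s)=\frac{s-n+1}{2n-1}.$$
*If $u$ is merely admissible and satisfies (1), the same holds on $G\cap\Omega'$ for every $\Omega'\Subset\Omega$.*

*(b) If $\mu=f\,dx$ with $f\in L^p$ and $(n+1)/2<p\le\infty$, then $F_u$ is single-valued and $C^{\alpha_p}$ on $G$.*

*(c) If $\mu=f\,dx$ with $f\in L^p$ and $1\le p\le(n+1)/2$, then*
$$\mathcal H^{n+1-2p}\big(\{x\in G\cap\Omega:\ u\text{ is not differentiable at }x\}\big)=0 .$$

*In (a) and (b), $Du$ exists on $G\cap\Omega$ and has the same Hölder regularity as $F_u$.*

No smoothness of $\Sigma$, and no convexity or regularity of $\Omega$, is required. When $U=\mathcal C$, the Hölder estimates for solutions hold up to $\partial\Omega$.

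**Theorem 2.** *Let $\Sigma$ be the graph of a Lipschitz function $\psi$ over the closure of a bounded open set $\Omega^*\subset\mathbb R^n$. Assume (V) on an open set $U\subset\Omega\times(0,M)$. The following are equivalent.*

*(i) (W) holds at every point of $U$.*

*(ii) (S) holds on every compact subset of $U$.*

*(iii) Every solution on an open subset of $\Omega$, with $\mu\le C\,dx$ and $\sigma\ge c\mathcal H^n|_\Sigma$, is locally $C^{1,1/(2n-1)}$ where its graph lies in $U$.*

*(iv) Every solution on a ball $B\Subset\Omega$ with graph in $U$, with $\mu=dx$, and with $\sigma=g\mathcal H^n|_\Sigma$ for a smooth positive $g$, is differentiable in $B$.*

In particular, for graph targets all of Theorem 1 holds locally with (W) in place of (S). Some hypothesis on $\Sigma$ is needed for (i)⇒(ii), since $a_Z$ is affine when $\Sigma$ lies in a vertical plane.

**Theorem 3.** *Assume (V) and (S) near $X^*\in\Omega\times(0,M)$, and let $\Sigma$ be a $C^\infty$ hypersurface near $Y^*\in\Sigma$. In each case below there are:*

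- *a closed neighbourhood $\Sigma'$ of $Y^*$ in $\Sigma$ satisfying (V), (S), (T) on a neighbourhood $U$ of $X^*$, with $\sigma=\mathcal H^n|_{\Sigma'}$;*
- *a solution $u$ for the target $\Sigma'$ on a ball about $x^*$, with graph in $U$, satisfying both (A) and (B) with $\mu=f\,dx$.*

*They can be chosen to have any one of the following properties.*

*(a) Given $n-1<s\le n$: $\mu(B_r)\le Cr^s$ for all balls, and $u\notin C^{1,\alpha'}$ near $x^*$ for every $\alpha'>\alpha(s)$.*

*(b) Given $p>(n+1)/2$ and $\alpha'>\alpha_p$: $f\in L^p$, and $u\notin C^{1,\alpha'}$ near $x^*$.*

*(c) Given $1\le p<(n+1)/2$: $f\in L^p$, and the non-differentiability set of $u$ has Hausdorff dimension $n+1-2p$.*

Thus the exponents and the dimension in Theorem 1 are optimal for small pieces of every smooth regular target. Examples of such targets are in [GT, §§7, 9].

The advances over §1.2 are as follows.

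- Theorem 1(a) replaces (2) by the optimal exponent under the hypotheses of [GT]. For $s<n$ it improves the results above even for smooth targets, and for smooth transport costs (Theorem 4 in §6).
- Theorem 1(c) gives a sharp result below the Liu–Rankin range of $p$.
- The exponent in Theorem 1(b), and its sharpness in optimal transport, are due to Liu. What is new is that it holds for nonsmooth targets and, by Theorem 2, under a necessary and sufficient condition.

We use Loeper's comparison of the measure of a tube in the target with that of its preimage, as does [GT]. The gain comes from confining this preimage to a thin slab rather than a ball. The slab has the proportions of the extremal sections in [Li], but our argument needs no convexity of sections.

## 2. Preliminaries

Constants $c,C>0$ depend only on the setting and on the constants in the hypotheses. The functions $b,v,a$ are smooth near $\mathcal C\times\Sigma$. Multiplying by a cutoff, we see that they are Lipschitz on this set and that
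$$|b(X,Y)-b(Z,Y)-b(X,Y')+b(Z,Y')|\le C|X-Z||Y-Y'|. \tag{4}$$

For $\xi=(\xi',\xi_{n+1})=X-Z$, put $q(\xi)=|\xi'|^2+(1-\kappa^2)\xi_{n+1}^2$ and
$$L_{Z,Y}(X)=\tau\big(\xi_{n+1}-v(Z,Y)\cdot\xi'\big)+a(Z,Y)\,q(\xi).$$
The following identity refines a computation in [GT, §4].

**Lemma 1.** *For $X,Z\in\mathcal C$ and $Y\in\Sigma$ we have $L_{Z,Y}(X)=J\,\big(b(X,Y)-b(Z,Y)\big)$, where $c\le J\le C$.*

*Proof.* Expanding the squares gives
$$|X-Y|^2-(|Z-Y|-\kappa\xi_{n+1})^2=q(\xi)-2H(Z,Y)\big(\xi_{n+1}-v(Z,Y)\cdot\xi'\big).$$
Multiplying by $a(Z,Y)$ gives the identity with
$$J=\frac{|X-Y|+|Z-Y|-\kappa\xi_{n+1}}{2|H(Z,Y)|}.$$
For $\kappa<1$ the numerator is positive by the triangle inequality. For $\kappa=1$ it equals $|X-Y|-(x_{n+1}-y_{n+1})-H(Z,Y)\ge -H(Z,Y)>0$. Compactness gives the bounds. ∎

Hence, for $Z=(z,u(z))$, we have $Y\in F_u(z)$ if and only if $L_{Z,Y}\ge0$ on $\Gamma_u$. Writing $L_\lambda=L_{Z,Y_\lambda}$ and $\phi_\lambda=\phi_{Z,Y_\lambda}$, we also have
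$$L_\lambda=(1-\lambda)L_0+\lambda L_1+\gamma_\lambda q(\xi),\qquad |L_{Z,Y}-L_{Z,Y'}|\le C|Y-Y'||\xi|. \tag{5}$$

**Lemma 2.** *Admissible functions are uniformly Lipschitz. If $u_k\to u$ uniformly, $x_k\to x$ and $F_{u_k}(x_k)\ni Y_k\to Y$, then $Y\in F_u(x)$.*

*If $u$ is admissible, $z\in\Omega$, and (V) holds at $Z=(z,u(z))$, then $u$ is differentiable at $z$ if and only if $F_u(z)$ is a single point $Y$. In that case $Du(z)=v(Z,Y)$.*

*Proof.* Let $X,Z\in\Gamma_u$ and $Y\in F_u(z)$. Then
$$0\le b(X,Y)-b(Z,Y)\le C|x-z|+b((z,u(x)),Y)-b(Z,Y).$$
Since $\tau\partial_{n+1}b\ge c$, this gives $\tau(u(z)-u(x))\le C|x-z|$. Exchanging $x$ and $z$ proves the Lipschitz bound. The second assertion is immediate from the definition of $F_u$.

If $u$ is differentiable at $z$, then $L_{Z,Y}\ge0$ on $\Gamma_u$ forces $v(Z,Y)=Du(z)$, and (V) determines $Y$. Conversely, for $Y'\in F_u(x)$, the inequalities $L_{Z,Y}(X)\ge0$ and $L_{X,Y'}(Z)\ge0$ give
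$$|u(x)-u(z)-v(Z,Y)\cdot(x-z)|\le C|x-z|\big(|x-z|+|Y-Y'|\big).$$
If $F_u(z)=\{Y\}$, then $Y'\to Y$ as $x\to z$, so $u$ is differentiable at $z$. ∎

**The hypothesis of [GT] implies (S).** That hypothesis presupposes the existence of $Y_\lambda$. It says that, for $x$ near $z$ and $\frac14\le\lambda\le\frac34$,
$$\tau\phi_\lambda(x)\le\max\{\tau\phi_0(x),\tau\phi_1(x)\}-cd^2|x-z|^2 .$$
For $Y_0\ne Y_1$, the set $\{\phi_0=\phi_1\}$ is a smooth hypersurface near $z$. Since $n\ge2$, it contains points $x\ne z$ arbitrarily close to $z$. At $X=(x,\phi_0(x))$ we have $L_0=L_1=0$, so
$$L_\lambda(X)=\gamma_\lambda\, q(X-Z). \tag{6}$$
Now $L_\lambda$ vanishes on the graph of $\phi_\lambda$, and $\tau\partial_{n+1}L_\lambda\ge\frac12$ near $Z$. Therefore $L_\lambda(X)\ge cd^2|x-z|^2$, and $\gamma_\lambda\ge cd^2$.

**A lower density bound implies (T).** Assume (V), that $V_Z$ is convex, that $\mathcal H^n(\Sigma)>0$, and that $\sigma\ge c\mathcal H^n|_\Sigma$. The map $v(Z,\cdot)$ is bi-Lipschitz, so $V_Z$ has diameter at most $C$ and volume at least $c$. By homothety, $|V_Z\cap B_t(v)|\ge ct^n$ for $v\in V_Z$ and $t\le1$. Placing disjoint balls along a segment of length $\ell$ in $V_Z$, we see that its $t$-neighbourhood in $V_Z$ has volume at least $c\ell t^{n-1}$. This gives (T).

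**Envelopes.** Extend $b$ to all $x_{n+1}\in\mathbb R$ continuously, with slope $\tau$ outside $[0,M]$. For a continuous function $m$ on a compact set $\Sigma'\subset\Sigma$, define $u_m$ by
$$\min_{Y\in\Sigma'}\big\{b((x,u_m(x)),Y)-m(Y)\big\}=0. \tag{7}$$
By monotonicity in $x_{n+1}$, $u_m$ is well defined and uniformly Lipschitz.

We use (7) on small balls $\overline B_r(z)$, where $Z\in\Omega\times(0,M)$. If the graph of $u_m$ comes within $O(r)$ of $Z$, then all of it lies within $O(r)$ of $Z$. In that case $u_m$ is admissible and the extension of $b$ plays no role.

## 3. Proof of Theorem 1

**Lemma 3 (slab lemma).** *Let $u$ be admissible, and assume (V) and (S) at $Z=(z,u(z))$. There is a constant $K$ with the following property. Let $Y_0\in F_u(z)$ and $Y_1\in F_u(\bar x)$, and let $r>0$ satisfy $|\bar x-z|\le r\le d/K$. Put*
$$R=\sqrt{r/d},\qquad \rho=d^2R .$$
*Then $\mathcal S=F_u^{-1}(\mathcal N_\rho)$ lies in $B_{CR}(z)$ and can be covered by $C(R/r)^{n-1}$ balls of radius $r$.*

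*Proof.* Put $h=rd$ and $\bar X=(\bar x,u(\bar x))$.

*Step 1: $Y_1$ almost supports $u$ at $z$.* For $X\in\Gamma_u$, (4) and Lemma 2 give
$$b(X,Y_1)-b(Z,Y_1)\ge b(\bar X,Y_1)-b(Z,Y_1)\ge b(\bar X,Y_0)-b(Z,Y_0)-Ch\ge-Ch .$$
By Lemma 1,
$$L_0\ge0\quad\text{and}\quad L_1\ge-Ch\qquad\text{on }\Gamma_u. \tag{8}$$

*Step 2: two bounds on $\mathcal S$.* Let $x\in\mathcal S$, $X=(x,u(x))$ and $Y\in F_u(x)\cap\mathcal N_\rho$. Choose $\lambda\in[\frac14,\frac34]$ with $|Y-Y_\lambda|\le\rho$. Since $b(X,Y)\le b(Z,Y)$, Lemma 1, (5) and (S) give
$$0\ge L_{Z,Y}(X)\ge(1-\lambda)L_0(X)+\lambda L_1(X)+cd^2|x-z|^2-C\rho|x-z| .$$
By (8), the first two terms on the right sum to at least $\frac14(|L_0|+|L_1|)-Ch$. Since $\rho^2/d^2=h$, Young's inequality yields
$$|L_0(X)|+|L_1(X)|+d^2|x-z|^2\le Ch. \tag{9}$$
In particular $|x-z|\le CR$.

*Step 3: covering.* Divide $|L_0-L_1|\le Ch$ by $|v_1-v_0|$, which is comparable to $d$. We obtain a unit vector $e$ and a number $k$ with $|k|\le C$, both independent of $x$, such that
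$$|e\cdot(x-z)+k\,q(X-Z)|\le Cr\qquad(x\in\mathcal S).$$
On $\mathcal S$, the function $x\mapsto k\,q(X-Z)$ has Lipschitz constant at most $CR\le CK^{-1/2}$. This is at most $\frac12$ for large $K$. Hence
$$|e\cdot(x-\tilde x)|\le Cr+\tfrac12|x-\tilde x|\qquad(x,\tilde x\in\mathcal S).$$
So two points of $\mathcal S$ whose projections to $e^\perp$ are within $r$ of each other are themselves within $Cr$.

The projection of $\mathcal S$ lies in an $(n-1)$-ball of radius $CR$, and $R/r=(rd)^{-1/2}\ge c$. Cover this ball by $C(R/r)^{n-1}$ sets of diameter $r$. The part of $\mathcal S$ over each of them is covered by a bounded number of balls of radius $r$. ∎

*Proof of Theorem 1.* Let $z\in G$, and enlarge $K$ so that $\rho\le\rho_0$ in Lemma 3. The set $\mathcal S$ is compact. Also $\mathcal N_\rho\subset F_u(\mathcal S)$, because each $b(\cdot,Y)$ attains its minimum on $\Gamma_u$. Under either (A) or (B), condition (T) therefore gives
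$$c\,d^{2n-1}R^{n-1}=c\,d\rho^{n-1}\le\sigma(\mathcal N_\rho)\le\mu(\mathcal S). \tag{10}$$

(a) The covering gives $\mu(\mathcal S)\le C(R/r)^{n-1}r^s$. Hence
$$d^{2n-1}\le Cr^{s-n+1}.$$
Taking $\bar x=z$ and letting $r\to0$ shows that $F_u(z)$ is a single point. For $\bar x\ne z$, take $r=|\bar x-z|$. Either $d<Kr$ or the last inequality applies. In both cases $d\le Cr^{\alpha(s)}$.

If only (1) is assumed and $z\in\Omega'\Subset\Omega$, enlarge $K$ so that the covering balls $B_j$ lie in $\Omega$. Then use $\sigma(\mathcal N_\rho)\le\sum_j\sigma(F_u(B_j))$ in (10).

(b) The covering gives $|\mathcal S|\le CrR^{n-1}$. Extend $f$ by zero. By (10) and Hölder's inequality,
$$d^{2n-1}R^{n-1}\le C\|f\|_{L^p(B_{CR}(z))}\,(rR^{n-1})^{1-1/p}. \tag{11}$$
Substituting $R=\sqrt{r/d}$ gives
$$d^{\,2n-1-\frac{n-1}{2p}}\le C\|f\|_{L^p}\,r^{\,1-\frac{n+1}{2p}}.$$
That is, $d\le Cr^{\alpha_p}$, and we conclude as in (a). In both (a) and (b), the statement about $Du$ follows from Lemma 2.

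(c) If $u$ is not differentiable at $z\in G\cap\Omega$, choose $Y_0\ne Y_1$ in $F_u(z)$. Inequality (11) holds for all $p\ge1$. Apply it with $\bar x=z$ and $r=dR^2$. For all small $R$ we get
$$\int_{B_{CR}(z)}f^p\ge c(d)\,R^{n+1-2p},\qquad c(d)>0.$$
For $g\in L^1(\mathbb R^n)$ and $0\le\nu<n$, the set of $z$ with $\limsup_{R\to0}R^{-\nu}\int_{B_R(z)}|g|>0$ is $\mathcal H^\nu$-null [EG, §2.4.3]. Apply this with $g=f^p$ and $\nu=n+1-2p$. ∎

## 4. Proof of Theorem 2

The implication (ii)⇒(iii) follows from Theorem 1 and §2, and (iii)⇒(iv) is immediate.

### 4.1 (i) implies (ii)

The idea is to slide the base point along a light ray and use the strict triangle inequality.

Let $Z$ range over a compact subset of $U$, and fix $t>0$ so that $\overline B_t(Z)\subset U$ for all such $Z$. Let $y_0\in\Omega^*$ be a point where $\psi$ is differentiable. Write $Y=(y,\psi(y))$, $Y_0=(y_0,\psi(y_0))$ and $\Lambda=(Y_0-Z)/|Y_0-Z|$. For $\theta\in\{-t,0,t\}$ put
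$$Z_\theta=Z+\theta\Lambda,\qquad h_\theta(y)=H(Z_\theta,Y).$$
The slope $v(X,Y)$ depends only on the direction of $Y-X$, and is a Lipschitz function of that direction on $\mathcal C\times\Sigma$. In particular $v_0=v(Z_\theta,Y_0)$ does not depend on $\theta$.

*Step 1: comparing the three functions $h_\theta$.* For $\theta\in\{0,t\}$,
$$(|Y-Z_\theta|+t)^2-|Y-Z_{\theta-t}|^2=t\,|Y-Z_\theta|\,\Big|\frac{Y-Z_\theta}{|Y-Z_\theta|}-\Lambda\Big|^2 .$$
By (V) at $Z_\theta$, it follows that
$$\Delta_\theta(y):=|Y-Z_\theta|+t-|Y-Z_{\theta-t}|\ge c|Y-Y_0|^2,\qquad \Delta_\theta(y_0)=0 .$$
The function $h_{\theta-t}-h_\theta-\kappa\Delta_\theta$ is constant. Thus the three functions $h_\theta$ have the same gradient $\beta$ at $y_0$, and $|\beta|\le C$. Their remainders
$$E_\theta(y)=h_\theta(y)-h_\theta(y_0)-\beta\cdot(y-y_0)$$
satisfy
$$E_t+c|Y-Y_0|^2\le E_0\le E_{-t}-c|Y-Y_0|^2. \tag{12}$$

*Step 2: the three remainders have one sign.* By invariance of domain, $v_0$ is an interior point of $V_{Z_\theta}$. By (W), there is an affine function $A_\theta+A'_\theta\cdot v$ touching $a_{Z_\theta}$ from above at $v_0$. Let $g_\theta(y)\ge0$ be the difference between the two, evaluated at $v=v(Z_\theta,Y)$. Since $Ha=-\tau/2$,
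$$h_\theta(y)\, g_\theta(y)=A_\theta h_\theta(y)+A'_\theta\cdot(z_\theta-y)+\tau/2 .$$
The left side has one sign and vanishes at $y_0$. So the value and the gradient of the right side vanish at $y_0$, which means
$$A'_\theta=A_\theta\beta,\qquad A_\theta\, h_\theta(y_0)(1+\beta\cdot v_0)=-\tau/2 .$$
Therefore $1+\beta\cdot v_0\ne0$, $h_\theta g_\theta=A_\theta E_\theta$, and
$$0\le g_\theta(y)=\frac{-\tau E_\theta(y)}{2(1+\beta\cdot v_0)\,h_\theta(y_0)\,h_\theta(y)}. \tag{13}$$
Since $h_\theta(y_0)h_\theta(y)>0$, the functions $E_{-t},E_0,E_t$ are either all nonnegative or all nonpositive.

*Step 3: conclusion.* In either case (12) gives $|E_0|\ge c|Y-Y_0|^2$. The denominator in (13) is bounded, so
$$g_0(y)\ge c_1|v(Z,Y)-v_0|^2,$$
with $c_1>0$ independent of $Z$ and $y_0$. Hence $a_Z(v)+c_1|v|^2$ is touched from above at $v_0$ by an affine function.

By Rademacher's theorem, such points $v_0$ are dense in $V_Z$. The concavity inequality for $a_Z+c_1|v|^2$ holds whenever the intermediate point is one of them. By translating interior segments and using continuity, it holds everywhere. So $a_Z+c_1|v|^2$ is concave, and (V) gives (S). ∎

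For smooth targets, this implication is reflected in the dependence on ray length in Karakhanyan's formula for the MTW condition [K, (2.8)].

### 4.2 (iv) implies (i)

We concentrate the target measure at two points, as in [Lo] and [KW].

Fix $Z\in U$, distinct $Y_0,Y_1\in\Sigma$, and a small ball $B$ centred at $z$. We consider admissible $u$ on $\overline B$ normalized by
$$\min_{\Gamma_u}b(\cdot,Y_0)=b(Z,Y_0). \tag{14}$$
Their graphs meet the graph of $\phi_0$, and so lie in a fixed compact subset of $U$.

By Lemma 2, this family is compact, $F_u$ is single-valued a.e., and $u_k\to u$ implies $F_{u_k}\to F_u$ a.e. For $\mu=dx$, condition (B) says that $(F_u)_\#dx=\sigma$. It is therefore stable under uniform limits of $u$ and weak limits of $\sigma$.

*Step 1: for every $\sigma$ of mass $|B|$ there is a solution of (B) and (14).* We use the method of Caffarelli and Oliker [CO]. By stability, it suffices to treat $\sigma=\sum_{i=0}^Ng_i\delta_{P_i}$ with distinct $P_i$, $g_i>0$ and $P_0=Y_0$.

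Fix $m_0=b(Z,Y_0)$. For $m=(m_0,\dots,m_N)$, consider the envelope (7) and its cells
$$K_i(m)=\{x\in\overline B:b((x,u_m(x)),P_i)=m_i\}.$$
Let $\mathcal M$ be the set of $m$ with $|K_i(m)|\le g_i$ for all $i\ge1$. It is nonempty, as one sees by taking $m_1,\dots,m_N$ very negative.

For $m\in\mathcal M$ we have $K_0(m)\neq\emptyset$, so (14) holds and the $m_i$ are bounded above. Whenever (14) holds, almost every point belongs to exactly one cell, so the volumes $|K_i|$ are continuous at $m$. Thus $\mathcal M$ is closed, and $\sum m_i$ attains its maximum on $\mathcal M$.

Increasing $m_i$ can only shrink the other cells. At a maximizer we must therefore have $|K_i|=g_i$ for all $i\ge1$, and hence also for $i=0$.

*Step 2: convergence to a ridge.* Let $u^*=\tau\max\{\tau\phi_0,\tau\phi_1\}$. This is the envelope for the two points $Y_0,Y_1$ with $m_i^*=b(Z,Y_i)$. Its two cells $K_i^*$ have positive measure in every neighbourhood of $z$.

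Choose measures $\sigma_k$ of mass $|B|$, with smooth positive densities, converging weakly to $|K_0^*|\delta_{Y_0}+|K_1^*|\delta_{Y_1}$. Let $u_k$ be solutions from Step 1. Along a subsequence, $u_k\to u_\infty$.

The set $F_{u_\infty}(x)$ meets $\{Y_0,Y_1\}$ for almost every $x$, and hence for every $x$. So $u_\infty$ is a two-point envelope $u_m$ with $m_0=m_0^*$ and $|K_i(m)|=|K_i^*|$.

If $m_1>m_1^*$, then $K_1(m)$ contains $K_1^*$ and a neighbourhood of $z$, so $|K_1(m)|>|K_1^*|$. If $m_1<m_1^*$, the same applies to $K_0$. Both are impossible, so $u_\infty=u^*$.

*Step 3: conclusion.* By (iv) and Lemma 2, each $F_{u_k}$ is a continuous map on $B$. Fix $0<\lambda<1$. Within any distance $\delta$ of $z$ there are points $x^0,x^1$ with $F_{u^*}(x^i)=\{Y_i\}$, and then $F_{u_k}(x^i)\to Y_i$. For large $k$, the intermediate value theorem gives $x_k\in[x^0,x^1]$ with
$$\big(v(Z,F_{u_k}(x_k))-v_\lambda\big)\cdot(v_1-v_0)=0 .$$
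Let $k\to\infty$ and then $\delta\to0$. We obtain $Y\in F_{u^*}(z)$ with $(v(Z,Y)-v_\lambda)\cdot(v_1-v_0)=0$.

Since $L_{Z,Y}\ge0$ on $\Gamma_{u^*}$, we have $\tau v(Z,Y)\cdot\xi'\le\max_i\tau v_i\cdot\xi'$ for all $\xi'\in\mathbb R^n$. Hence $v(Z,Y)\in[v_0,v_1]$, and so $v(Z,Y)=v_\lambda$. This proves that $V_Z$ is convex. Finally, (6) at a point of the ridge of $u^*$ other than $Z$ gives $\gamma_\lambda\ge0$. ∎

## 5. Proof of Theorem 3

We construct the examples as envelopes of explicit obstacles. This avoids solving an equation or checking ellipticity.

### 5.1 Normal form

Let $v^*=v(X^*,Y^*)$. By (V), we may parametrize $\Sigma$ near $Y^*$ smoothly as $Y(\eta)$, where $\eta=\tau(v(X^*,Y)-v^*)$. Let $\Sigma'=Y(\overline B_\delta(0))$.

For $Z$ in a fixed neighbourhood $U$ of $X^*$, the maps $\eta\mapsto v(Z,Y(\eta))$ are diffeomorphisms near $0$, with uniform $C^2$ bounds on them and their inverses. They therefore send small balls to convex sets. So for small $\delta$, $\Sigma'$ satisfies (V), (S) and (T) on $U$.

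Put
$$\tilde b(X,\eta)=\frac{b(X,Y(\eta))-b(X^*,Y(\eta))}{\tau\,\partial_{n+1}b(X^*,Y(\eta))}.$$
It has the same minimizers in $X$ as $b$, and $D_X\tilde b(X^*,\eta)=(-\tau v^*-\eta,\tau)$. Hence
$$\zeta=-D_\eta\tilde b(X,0),\qquad t=\tilde b(X,0)$$
are smooth coordinates centred at $X^*$, with $D_X\zeta(X^*)=(I,0)$. In these coordinates,
$$\tilde b=t-\zeta\cdot\eta+\mathcal R(\zeta,t,\eta),\qquad |\mathcal R|\le C|\eta|^2(|\zeta|^2+t^2). \tag{15}$$
Indeed, $\mathcal R$ and $D_\eta\mathcal R$ vanish at $\eta=0$, while $\mathcal R$ and $D_X\mathcal R$ vanish at $X^*$. The $(\zeta,t)$-derivatives of $\mathcal R$ are also $O(|\eta|^2)$.

At a critical point of $\zeta\mapsto\tilde b(\zeta,w(\zeta),\eta)$ we have $Dw=(\eta-\mathcal R_\zeta)/(1+\mathcal R_t)$. For small $\eta$ this can be solved as
$$\eta=Q(\zeta,w,Dw),\qquad |Q(\zeta,t,P)-P|+|Q_\zeta|+|Q_t|\le C|P|^2, \tag{16}$$
where $Q$ is smooth and is a diffeomorphism in $P$ near $0$.

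### 5.2 From an obstacle to a solution

Let $w$ be Lipschitz near $0$, with $w(0)=0$ and $w>0$ elsewhere. Assume that $w$ is $C^2$ outside a closed set $N$.

At $X^*$ we have $\tau\partial_{n+1}t=1$ and $\partial_{n+1}\zeta=0$. So near $X^*$, the surface $\{t=w(\zeta)\}$ is a Lipschitz graph $\mathcal O$ over a small closed ball $\overline B$ about $x^*$. On $\mathcal O$, the map $x\mapsto\zeta$ is bi-Lipschitz.

Having fixed $B$, take $\delta$ so small that for $|\eta|\le\delta$ all minimizers of $\tilde b(\cdot,\eta)$ on $\mathcal O$ lie over the open ball. This is possible because $X^*$ is the only minimizer for $\eta=0$. In each example we will check that
$$\text{the set of }\eta\text{ having a minimizer with }\zeta\in N\text{ is null.} \tag{17}$$

Let $m(Y)=\min_{\mathcal O}b(\cdot,Y)$ for $Y\in\Sigma'$, and let $u=u_m$. By (7), every minimizer on $\mathcal O$ lies on $\Gamma_u$, and $\min_{\Gamma_u}b(\cdot,Y)=m(Y)$. In particular $X^*\in\Gamma_u\subset U$, the function $u$ is admissible, and $Y^*\in F_u(x^*)$.

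The function $\tilde m(\eta)=\min_{\Gamma_u}\tilde b(\cdot,\eta)$ is Lipschitz. At an interior point where it is differentiable, every minimizer $X$ satisfies $(\tilde b,D_\eta\tilde b)(X,\eta)=(\tilde m,D\tilde m)(\eta)$. For small $\eta$, the left side is injective in $X$ on a fixed neighbourhood of $X^*$. Thus for almost every $Y$ there is exactly one point $x(Y)$ with $Y\in F_u(x(Y))$, and the corresponding point of $\Gamma_u$ lies on $\mathcal O$.

Define $\mu$ as the push-forward of $\sigma$ under $Y\mapsto x(Y)$. Then (A) holds with equality. By (16) and (17), $F_u(x(Y))=\{Y\}$ for almost every $Y$, so (B) holds too.

On the open set where $\zeta\notin N$ and $|Dw|<2\delta$, put $\Theta(\zeta)=Q(\zeta,w,Dw)$. By (16),
$$D\Theta=Q_P\,\big(D^2w+O(|Dw|^2)\big).$$
By (17) and the area formula, $\mu=f\,dx$, where $f\le C|\det D\Theta|$ at corresponding points of this open set and $f=0$ elsewhere.

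In both examples there will be $\alpha\in[0,1)$ and a bounded function $\omega$, positive off $N$, such that for $i,j\ge2$,
$$|Dw|\le C\omega^\alpha,\quad |w_{11}|\le C\omega^{\alpha-1},\quad |w_{1j}|\le C\omega^{(3\alpha-1)/2},\quad |w_{ij}|\le C\omega^{2\alpha}. \tag{18}$$
Put $k_1=\omega^{(\alpha-1)/2}$ and $k_j=\omega^\alpha$ for $j\ge2$. Every $(i,j)$ entry of $D^2w+O(|Dw|^2)$ is then bounded by $Ck_ik_j$. Expanding the determinant gives
$$f\le C\omega^{(2n-1)\alpha-1}. \tag{19}$$

### 5.3 Parts (a) and (b)

Write $\zeta=(\zeta_1,\zeta')$. For $0<\alpha<1$ take
$$\omega=\big(\zeta_1^2+|\zeta'|^{4/(1-\alpha)}\big)^{1/2},\qquad w=\omega^{1+\alpha},\qquad N=\{0\}.$$
This anisotropic scaling is modelled on the examples in [W] and [Li].

The function $\omega$ is homogeneous of degree one under $(\zeta_1,\zeta')\mapsto(k\zeta_1,k^{(1-\alpha)/2}\zeta')$, and this gives (18). Since $Dw(0)=0$, only $\eta=0$ has a minimizer at $\zeta=0$. So (17) holds.

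We claim that $u\notin C^{1,\alpha'}$ near $x^*$ for $\alpha<\alpha'\le1$. For small $\lambda>0$, (15) gives on $\mathcal O$
$$\tilde b(\cdot,\lambda e_1)\ge\Big(\tfrac12|\zeta_1|^{1+\alpha}-2\lambda|\zeta_1|\Big)+\Big(\tfrac12|\zeta'|^{\frac{2(1+\alpha)}{1-\alpha}}-C\lambda^2|\zeta'|^2\Big)\ge-C_1\lambda^{1+1/\alpha}.$$
The minima over $\mathcal O$ and $\Gamma_u$ agree, so the final bound also holds on $\Gamma_u$.

Suppose $u$ were $C^{1,\alpha'}$. Since $Du(x^*)=v^*$, its graph near $X^*$ would have the form $t=\tilde w(\zeta)$ with $\tilde w=O(|\zeta|^{1+\alpha'})$. At $\zeta=2C_1\lambda^{1/\alpha}e_1$, (15) would give
$$\tilde b(\cdot,\lambda e_1)=-(2C_1+o(1))\lambda^{1+1/\alpha}\qquad(\lambda\to0).$$
This contradiction proves the claim.

For (a), take $\alpha=\alpha(s)$. Then (19) gives $f\le C\omega^{s-n}\le C|\zeta_1|^{s-n}$. Since $s-n>-1$, it follows that $\mu(B_r)\le Cr^s$ for all balls.

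For (b), the case $p=\infty$ is (a) with $s=n$. For finite $p$, note that $|\{\omega\le k\}|=Ck^{1+(n-1)(1-\alpha)/2}$. So (19) gives $f\in L^p$ provided
$$p\big(1-(2n-1)\alpha\big)<1+\tfrac12(n-1)(1-\alpha).$$
This inequality is equivalent to $\alpha>\alpha_p$. Choose $\alpha_p<\alpha<\min\{\alpha',1\}$.

### 5.4 Part (c)

Let $\nu=n+1-2p\in(0,n-1]$. For $k\ge0$ define $\ell_k$ by
$$2^{(n-1)k}\ell_k^{\nu}=(k+1)^{-2}.$$
Then $c\le\ell_{k+1}/\ell_k<\frac12$. Let $E\subset[0,1]^{n-1}$ be the corner Cantor set whose $k$-th generation consists of $2^{(n-1)k}$ cubes of side $\ell_k$. We have $0\in E$ and $\mathcal H^{n-1}(E)=0$.

The natural probability measure on $E$ gives mass $(k+1)^2\ell_k^\nu$ to each cube of generation $k$. By the mass distribution principle, $E$ has dimension at least $\nu$ in every neighbourhood of $0$.

Let $\Delta$ be a regularized distance to $E$ [St, Chapter VI, Theorem 2]. It is comparable to $\operatorname{dist}(\cdot,E)$, is smooth off $E$, and satisfies $|D^j\Delta|\le C_j\Delta^{1-j}$ there. Take
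$$\omega=\big(\zeta_1^2+\Delta(\zeta')^4\big)^{1/2},\qquad w=|\zeta|^2+\omega,\qquad N=\{0\}\times E .$$
The function $\Delta^4$ is $C^2$, with $|D\Delta^4|\le C\omega^{3/2}$ and $|D^2\Delta^4|\le C\omega$. This gives (18) with $\alpha=0$.

At $\zeta\in N$, the restriction of $w$ to $\{\zeta_1=0\}$ has gradient $2\zeta'$. If such a $\zeta$ is a minimizer for $\eta$, it follows that
$$\eta=Q\big(\zeta,|\zeta|^2,(\lambda,2\zeta')\big) \tag{20}$$
for some small $\lambda$. These $\eta$ lie in a Lipschitz image of a subset of the null set $E\times[-1,1]$. So (17) holds.

By (19), $f\le C/\omega$. Since $|\{\omega\le\ell_k^2\}|\le C2^{(n-1)k}\ell_k^{n+1}$,
$$\int f^p\le C+C\sum_k2^{(n-1)k}\ell_k^{n+1-2p}=C+C\sum_k(k+1)^{-2}<\infty .$$

Finally, let $\zeta\in N$ and $\lambda$ be sufficiently small, and define $\eta\in B_\delta(0)$ by (20). The function $w_\lambda(\tilde\zeta)=|\tilde\zeta|^2+\lambda\tilde\zeta_1$ touches $w$ from below at $\zeta$. The function $\tilde b(\cdot,w_\lambda(\cdot),\eta)$ has Hessian $2I+O(\delta^2)$ and a critical point at $\zeta$, so it is minimal there. Since $\tilde b$ is increasing in $t$, the point $\zeta$ is also a minimizer on $\mathcal O$.

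As $\lambda$ varies, we see that $F_u$ contains an arc at the corresponding point $x$. So $u$ is non-differentiable on a bi-Lipschitz copy of a neighbourhood of $0$ in $E$. Its non-differentiability set has dimension at least $\nu$, and at most $\nu$ by Theorem 1(c). ∎

## 6. Optimal transport and generated Jacobian equations

The slab argument does not depend on the special algebra of quadrics.

Let $\Sigma\subset\mathbb R^n$ now be compact with positive measure. Let $b$ be any $C^4$ function near $\mathcal C\times\Sigma$ with $\partial_{n+1}b>0$. Define $F_u$, $\phi_{Z,Y}$ and $V_Z$ as before, with $v=-D_xb/\partial_{n+1}b$. Optimal transport with cost $c$ is the case $b=x_{n+1}+c(x,Y)$. For a generating function, $-b$ is its inverse in the scalar variable.

Assume on $\mathcal C$ that (V) holds, that $\det D_Yv\ne0$, and that $V_Z$ is convex. Define $\mathcal A$ by $\mathcal A(Z,v(Z,Y))=D^2\phi_{Z,Y}(z)$, and assume the strict MTW condition
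$$D_{v_kv_l}\mathcal A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge c|\xi|^2|\eta|^2\qquad(\xi\perp\eta).$$

**Theorem 4.** *In this setting, let $u$ be admissible and satisfy (A) with $\sigma\ge c\,dY|_\Sigma$. Suppose that local supports are global: if $Y\in\Sigma$ and $b(\cdot,Y)|_{\Gamma_u}$ has a local minimum over $x\in\Omega$, then $Y\in F_u(x)$. Then the conclusions of Theorem 1 hold locally in $\Omega$.*

The local-to-global property is a standard consequence of the MTW condition under the usual convexity assumptions on the domains; see [Lo, Theorem 3.1] and [GK, Corollary 4.24].

*Proof.* Use the notation of Lemma 3, with $z$ in a compact subset of $\Omega$. Put $\eta=v_1-v_0$ and $\xi=x-z$, where $|\xi|\le R_0$ and $R_0$ is small and fixed.

We have $\phi_\lambda(z)=u(z)$ and $D\phi_\lambda(z)=v_\lambda$. So $\partial_\lambda^2\phi_\lambda$ and its $x$-gradient vanish at $z$. Its $x$-Hessian is $D_{v_kv_l}\mathcal A\,\eta_k\eta_l+o(1)|\eta|^2$, uniformly as $R_0\to0$. Splitting $\xi$ into parts parallel and perpendicular to $\eta$, we get
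$$\partial_\lambda^2\phi_\lambda(x)\ge cd^2|\xi|^2-C(\eta\cdot\xi)^2 .$$
We also have
$$|D(\phi_1-\phi_0)(x)-\eta|\le Cd|\xi|, \tag{21}$$
and hence $(\eta\cdot\xi)^2\le2|\phi_1-\phi_0|^2+Cd^2|\xi|^4$. For small $R_0$ and $\frac14\le\lambda\le\frac34$, integration in $\lambda$ gives
$$\phi_\lambda\le(1-\lambda)\phi_0+\lambda\phi_1-cd^2|\xi|^2+\tfrac18|\phi_1-\phi_0| .$$

Now put $L_i=u-\phi_i$. Step 1 of Lemma 3 gives (8) on $\overline B_{R_0}(z)$. Let $\mathcal S$ be the compact set of $x\in\overline B_{R_0}(z)$ such that $u(x)\le\phi_{Z,Y}(x)$ for some $Y\in\mathcal N_\rho$. At such a point, for some $\lambda\in[\frac14,\frac34]$,
$$0\ge(1-\lambda)L_0+\lambda L_1-\tfrac18|L_0-L_1|+cd^2|\xi|^2-C\rho|\xi| .$$
This implies (9). By (21), Step 3 applies as well, so $\mathcal S$ satisfies both conclusions of Lemma 3.

For $Y\in\mathcal N_\rho$, any minimizer of $b((x,u(x)),Y)$ over $\overline B_{R_0}(z)$ belongs to $\mathcal S$. It is an interior point once $K$ is large enough that $CR<R_0$. By the local-to-global property, $\mathcal N_\rho\subset F_u(\mathcal S)$. Condition (T) holds by §2. Hence (10) holds, and the rest of the proof of Theorem 1 is unchanged. Lemma 2 holds in this setting with $u-\phi_{Z,Y}$ in place of $L_{Z,Y}$. ∎
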